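\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\let\phi=\varphi
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[On the multi-component Gibbons--Tsarev system]{On symmetries and
conservation laws of the multi-component Gibbons--Tsarev system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $N$-component Gibbons--Tsarev system, $N\ge2$, and the infinite
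covering generated by its Lax representation, and find all their conservation
laws, of every order and every degree $q<N$. The covering has exactly one, of
degree~$1$. Those of the system form the space
$H^q(L_{N+2})\oplus H^{q-1}(L_{N+2})$, where $L_k$ is the Lie algebra of vector
fields on the line with zero $k$-jet at the origin. We also prove that the
algebra of all smooth symmetries of the covering is the completed Witt algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The Gibbons--Tsarev system~\cite{GT1,GT2} describes the $N$-component
reductions of the Benney chain. For $N=2$ it can be written as the scalar equation
\begin{equation}\label{scalar}
z_{yy}+z_xz_{xy}-z_yz_{xx}+1=0,
\end{equation}
which was studied by Baran, Blaschke, Krasil'shchik and Marvan~\cite{BBKM}.
They expanded the Lax pair into an infinite covering, constructed a Witt algebra
of its symmetries, and proved uniqueness of these symmetries among polynomial
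ones. A computation in low orders also gave them seven local conservation laws.
Symmetries of the infinite extension of the system had been found earlier by
Odesskii and Sokolov~\cite[\S\,7]{OS}, within an ansatz that excludes derivatives
of the unknowns. For $N\ge3$ the system is overdetermined, so that conservation
laws may occur in several degrees (see~\cite{Verb}). We know of no earlier
description of them.

Our purpose is to determine the symmetries and the conservation laws for
every~$N$, with no restriction on their order or on the way they depend on the
variables. The symmetries of the infinite covering form the completed Witt
algebra (Theorem~\ref{thm:sym}). This removes both polynomiality and the
condition $N=2$ from the result of~\cite{BBKM}. The principal new statement is
that the same algebra governs the whole horizontal cohomology below the top
degree (Theorems~\ref{thm:inf} and~\ref{thm:loc}). The infinite covering carries
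a single conservation law. All other conservation laws of the system are produced
from it and from the constants by Gelfand--Fuks cocycles of the algebra $L_{N+2}$
of invisible symmetries. The number of conservation laws of degree $q<N$ is
therefore the coefficient of $t^q$ in
\[
(1+t)^2(1-t)^{-N-2}.
\]

The proofs use a space of formal coordinates at $N+1$ points of the projective
line. It carries $N+1$ commuting Witt algebras, by the Virasoro uniformisation
of~\cite{Kon,BS,ADKP}. One of them gives the symmetries, and each of the others
contains one total derivative. That Loewner's equation is generated by the Witt
element of degree~$-2$ is familiar from conformal field theory~\cite{BB}. The
point of our argument is that a cohomology class annihilated by this element is
annihilated by the entire Witt algebra. This turns the problem into one of Lie
algebra cohomology, where we rely on theorems of Goncharova and of Hennion and
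Kapranov.

Section~\ref{sec:prel} fixes the notation and quotes these theorems. The system,
its coverings and the Witt algebra actions are described in
Section~\ref{sec:cov}. In Section~\ref{sec:witt} we compute the cohomology of one
such action. Conservation laws are found in Section~\ref{sec:cl}, and uniqueness
of the symmetries is proved in Section~\ref{sec:sym}.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{Equations}
Our terminology follows~\cite{AMS}. Functions and forms are smooth and depend on
finitely many coordinates. Let $\E$ be an infinitely prolonged equation in $N$
independent variables. We write $\F(\E)$ for its algebra of functions,
$(\bar\Lambda(\E),d_h)$ for its horizontal de~Rham complex, and $\bar H^q(\E)$
for the cohomology of this complex. For $0<q<N$, elements of $\bar H^q(\E)$ are
called conservation laws of degree~$q$. Conserved currents correspond to $q=N-1$.

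Let $\tilde\E\to\E$ be a covering. A \emph{shadow} is a derivation
$\F(\E)\to\F(\tilde\E)$ whose commutators with the total derivatives are
combinations of total derivatives. Shadows are taken modulo such combinations.
Each class has a unique vertical representative, i.e., one that annihilates the
independent variables, and this representative commutes with the total
derivatives. For $\tilde\E=\E$ we obtain the Lie algebra $\sym(\E)$ of symmetries.

\subsection{Vector fields on the line}
Put $e_n=\lambda^{n+1}\partial_\lambda$, so that $[e_n,e_m]=(m-n)e_{n+m}$. The
Witt algebra $W$ is the real span of the $e_n$, $n\in\mathbb Z$. We need its
subalgebras
\[
L_k=\langle e_n: n\ge k\rangle\quad(k\ge-1),\qquad
\kk=\langle e_0,e_2,e_4,\dots\rangle,\qquad \g=\langle e_{-2}\rangle+\kk.
\]
Note that $\g\cong L_{-1}$. The completions are
$\hat W=\R((\lambda))\partial_\lambda$ and
$\hat L_k=\lambda^{k+1}\R[[\lambda]]\partial_\lambda$. The following results on
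cohomology with trivial coefficients will be used.

\begin{fact}[Goncharova \cite{Gon}; see also \cite{Fuks,Wei}]\label{f1}
For $k\ge1$,
\[
\sum_q\dim H^q(L_k)\,t^q=\frac{1+t}{(1-t)^k}.
\]
\end{fact}

\begin{fact}[Gelfand and Fuks, see \cite{Fuks}]\label{f2}
The restriction of $H^*(L_{-1})$ to $\langle e_{-1},e_0,e_1\rangle$ is an
isomorphism. Thus $H^*(L_{-1})$ is an exterior algebra on one generator of
degree~$3$.
\end{fact}

\begin{fact}[Hennion and Kapranov \cite{HK}]\label{f3}
$H^*(W)$ is the free graded commutative algebra on a class $c$ of degree~$2$ and
a class $\gamma$ of degree~$3$.
\end{fact}

Fact~\ref{f3} is the main theorem of~\cite{HK} for the variety $\mathbb C^*$, in
which case it identifies the cohomology of the algebra of regular vector fields
with that of the free loop space of~$S^3$. One can represent $\gamma$ by the
Godbillon--Vey cocycle
$\gamma(e_l,e_m,e_n)=(l-m)(m-n)(n-l)\,\delta_{l+m+n,0}$. Hence $\gamma$ restricts
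to generators of both $H^3(L_{-1})$ and $H^3(\g)$.

A $W$-module is \emph{smooth} if each of its vectors is annihilated by $e_n$ for
all large~$n$.

\begin{lemma}\label{lem:key}
If $M$ is a smooth $W$-module, then $M^{\g}=M^W$. If $\dim M<\infty$, then $M$ is
a trivial module.
\end{lemma}

\begin{proof}
The annihilator of a $\g$-invariant vector is a subalgebra containing $e_{-2}$
and all $e_n$ with large~$n$. Since $[e_{-2},e_n]=(n+2)e_{n-2}$, it contains all
$e_n$ with $n\ge-2$, and these generate~$W$. The second claim holds because $W$
is simple and infinite-dimensional.
\end{proof}

\subsection{Cochains}\label{sec:cochains}
Let $\omega_n$ be the linear forms dual to~$e_n$. The \emph{depth} of a monomial
$\omega_{n_1}\cdots\omega_{n_q}$ is $\sum_{n_i<0}|n_i|$. Let $\fa\subset W$ be a
subalgebra spanned by some of the~$e_n$, and let $M$ be a smooth module. Take the
exterior algebra on the corresponding~$\omega_n$, factor out the monomials of
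depth greater than~$h$, and tensor the quotient with~$M$. The
Chevalley--Eilenberg differential does not decrease the depth, and all sums in it
become finite. We obtain a complex $C_h(\fa;M)$. As a functor of~$M$, it is exact
and commutes with unions. For $\fa=L_k$ or $\g$ and $h\ge2$ nothing is factored
out, and we have the usual complex $C(\fa;M)$ of finite cochains.

The kernel of $C_h(W;M)\to C_{h-1}(W;M)$ is
\begin{equation}\label{graded}
C(L_0;M\otimes\chi_h)\otimes C(L_1)_h .
\end{equation}
Here $\chi_h$ is a one-dimensional $L_0$-module, and $C(L_1)_h$ is the part of
weight $h$ in the cochain complex of $\langle e_{-1},e_{-2},\dots\rangle\cong L_1$.
Indeed, the brackets $[e_m,e_{-n}]$ with $m,n>0$ and the action of $e_{-n}$
contribute only terms of greater depth. By Fact~\ref{f1}, the cohomology
of~\eqref{graded} in any given degree vanishes for large~$h$, uniformly in~$M$.
So $H^q(C_h(W;M))$ stabilises, and we denote its stable value by $H^q(W;M)$.

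For $M=\R$ this is the cohomology in Fact~\ref{f3}. Indeed, the parts of nonzero
$e_0$-weight are acyclic, and the weight zero part of the full cochain complex is
the projective limit of those of the~$C_h$.

Each argument below involves finitely many degrees at a time. We always take $h$
so large that these degrees are stable, and omit it from the notation.
Coefficients may also be complexes of smooth modules, always in non-negative
degrees; then the total complex is meant.

\begin{lemma}\label{lem:gysin}
Let $B$ be a complex of smooth $W$-modules whose cohomology is finite-dimensional
in each degree and vanishes in odd degrees. Then
$\dim H^q(\g;B)=\dim H^q(L_{-1};B)$ for all~$q$.
\end{lemma}

\begin{proof}
The modules $H^b(B)$ are trivial. In the spectral sequence
$H^a(W)\otimes H^b(B)\Rightarrow H^{a+b}(W;B)$ we have $d_2=0$ by parity. On the
zeroth column, $d_3x=\gamma\otimes\partial x$ for a linear map
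$\partial\colon H^b(B)\to H^{b-2}(B)$. The spectral sequences of $L_{-1}$ and
$\g$ have only the columns $a=0,3$. By naturality, their only differential is
given by the same formula. In both cases the result is the sum of $\ker\partial$
and of $\operatorname{coker}\partial$ shifted by~$3$.
\end{proof}

Denote by $B_{<q}$ the subcomplex $B^0\to\dots\to B^{q-2}\to\ker d|_{B^{q-1}}$,
with $B_{<0}=0$. The quotient $B/B_{<q}$ has no cohomology below degree~$q$.
Hence for $\fa=W$ and for $\fa=\g$ we have the exact sequence
\begin{multline}\label{five}
0\to H^q(\fa;B_{<q})\to H^q(\fa;B)\to H^q(B)^W\\
\to H^{q+1}(\fa;B_{<q})\to H^{q+1}(\fa;B).
\end{multline}
The middle term is the same for both algebras by Lemma~\ref{lem:key}.

\section{The system and its coverings}\label{sec:cov}

\subsection{Coverings}
Define a series $\phi$ and polynomials $P_\alpha$ by
\begin{equation}\label{phi}
\phi=\frac1\lambda-\sum_{\alpha\ge1}x_\alpha\lambda^\alpha,\qquad
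\frac1{p-\phi}=-\sum_{\alpha\ge1}P_\alpha(p)\lambda^\alpha .
\end{equation}
Then $P_1=1$, $P_2=p$, $P_3=p^2+x_1$. In general, $P_\alpha$ is monic of degree
$\alpha-1$ and involves only $x_1,\dots,x_{\alpha-2}$.

Fix $N\ge2$. Take $x_1,\dots,x_N$ as independent variables, with total
derivatives~$D_\alpha$, and $p_1<\dots<p_N$ as unknowns. Put $p_{ij}=p_i-p_j$.
The operators $\nabla_i=\sum_{\alpha\le N}P_\alpha(p_i)D_\alpha$ form a basis of
the Cartan distribution, and we denote the dual horizontal forms by~$\theta_i$.
The Gibbons--Tsarev system is
\begin{equation}\label{GT}
\nabla_ip_j=\frac1{p_{ij}},\qquad i\ne j.
\end{equation}
Its Lax representation consists of the Loewner equations
\begin{equation}\label{lax}
\nabla_i\phi=\frac1{p_i-\phi},\qquad\text{i.e.,}\qquad
\nabla_ix_\alpha=P_\alpha(p_i).
\end{equation}
For $\alpha\le N$ these hold by definition. From~\eqref{GT} and~\eqref{lax} we get
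\[
\nabla_i\frac1{p_j-\phi}-\nabla_j\frac1{p_i-\phi}
=\frac{-2}{p_{ij}(p_i-\phi)(p_j-\phi)}
=\frac2{p_{ij}^2}\Bigl(\frac1{p_i-\phi}-\frac1{p_j-\phi}\Bigr).
\]
The first $N$ coefficients of this identity give
\begin{equation}\label{comm}
[\nabla_i,\nabla_j]=\mu_{ij}(\nabla_i-\nabla_j),\qquad \mu_{ij}=2/p_{ij}^2
\end{equation}
(compare~\cite{Dub}), and the remaining ones show that~\eqref{lax} is compatible.

Let $\E_N$ be the infinite prolongation of~\eqref{GT}. For $N<k\le\infty$, let
$\E_k$ be its covering with the nonlocal variables $x_\alpha$, $N<\alpha\le k$,
subject to~\eqref{lax}.

\begin{remark}
By~\eqref{comm}, a solution has local coordinates in which $\partial_i$ is
proportional to~$\nabla_i$. With $u=x_1$ one has
$\partial_i=(\partial_iu)\nabla_i$, and the system takes the form of~\cite{GT1}:
$\partial_ip_j=\partial_iu/p_{ij}$ and
$\partial_i\partial_ju=2\,\partial_iu\,\partial_ju/p_{ij}^2$.
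\end{remark}

\begin{example}
Let $N=2$, and put $y=x_1$, $x=x_2$, $z=x_3-y^2/2$. Then $z_x=p_1+p_2$ and
$z_y=-p_1p_2$. So $\E_3$ is Equation~\eqref{scalar} in its hyperbolic domain, and
$\E_\infty$ is the covering of~\cite{BBKM}, where $\phi^{(\alpha)}=-x_\alpha$.
\end{example}

\subsection{Spaces of frames}
A \emph{frame} is a formal parametrisation, by~$\lambda$, of a neighbourhood of a
point of $\R P^1$, called its centre. Let $S$ be a finite set, $|S|\ge2$. Consider
families of frames $(\phi_s)_{s\in S}$ with distinct centres, the cyclic order of
the centres and the orientations of the frames being prescribed. Let $\M_S$ be
the space of such families modulo $PSL_2(\R)$, and $\F_S$ its algebra of
functions. The choice of orientations is immaterial, since
$\lambda\mapsto-\lambda$ preserves all the subalgebras of $W$ that we use.

Call any one element of $S$ infinity and number the others $1,\dots,n$. Every
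point of $\M_S$ has a unique representative with $\phi_\infty=\phi$ as
in~\eqref{phi} and
\[
\phi_j=p_j+a_j\lambda+\cdots,\qquad a_j>0,\quad p_1<\dots<p_n.
\]
The coefficients of these series are coordinates on~$\M_S$.

Let $\xi=(\xi_s\partial_\lambda)_{s\in S}$ be a family of elements of~$\hat W$.
Define a vector field $X_\xi$ on $\M_S$ by
\begin{equation}\label{action}
X_\xi\phi_s=v_\xi(\phi_s)-\xi_s\phi_s',\qquad s\in S,
\end{equation}
where the prime is the derivative. Here $v_\xi(p)$ is the rational function, with
poles only at the centres, for which the right-hand side lies in $\R[[\lambda]]$
for $s\ne\infty$ and in $\lambda\R[[\lambda]]$ for $s=\infty$. These conditions
prescribe the principal parts and the polynomial part of~$v_\xi$, so $v_\xi$
exists and is unique. We write $W^s$, $\g^s$, $e_n^s$, etc.\ for the copies
attached to $s\in S$, and $\g^J=\bigoplus_{j\in J}\g^j$.

\begin{proposition}[cf.\ \cite{Kon,BS,ADKP}]
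Formula~\eqref{action} defines commuting actions of the algebras $W^s$ for which
$\F_S$ is a smooth module. They do not depend on which element of $S$ is called
infinity.
\end{proposition}

\begin{proof}
Applying~\eqref{action} twice, we get
\[
[X_\xi,X_\zeta]\phi_s=w(\phi_s)-(\xi_s\zeta_s'-\zeta_s\xi_s')\phi_s',\qquad
w=X_\xi v_\zeta-X_\zeta v_\xi+v_\xi v_\zeta'-v_\zeta v_\xi'.
\]
The function $w$ is rational with poles only at the centres. The left-hand side
has the regularity required above, so $w=v_{[\xi,\zeta]}$. For $e_n^s$ with
$n\ge2$ we have $v=0$, and only coefficients of $\phi_s$ of order at least $n-1$
are changed. This gives smoothness. Finally, without the normalisation at
infinity the field $v_\xi\partial_p$ is defined up to an element of
$\mathfrak{sl}_2$, and~\eqref{action} is covariant under M\"obius transformations.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\fa$ be $L_{-1}^j$, or $\bigoplus_{j\ne\infty}L_m^j$ with $m\ge1$, or
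$L_m^\infty$ with $m\ge2$. Then the inclusion $\F_S^{\fa}\to C(\fa;\F_S)$ is a
quasi-isomorphism. The invariants are, respectively, the functions that do not
depend on~$\phi_j$, those that depend on each $\phi_j$ only modulo
$\lambda^{m+1}$, and those that do not depend on $x_\alpha$ with $\alpha\ge m-1$.
\end{lemma}

\begin{proof}
In these cases $v=0$, and $e_n^s$ acts by $\phi_s\mapsto-\lambda^{n+1}\phi_s'$.
The matrix of these fields in the coordinates being forgotten is triangular, with
nowhere vanishing diagonal. Hence $C(\fa;\F_S)$ is the vertical de~Rham complex
of a trivial bundle whose fibre is a product of intervals, and the Poincar\'e
lemma applies.
\end{proof}

\subsection{Internal coordinates}
Now let $S=\{\infty\}\cup J$ with $J=\{1,\dots,N\}$. Let $K$ be the product of $N$
copies of the group of odd formal diffeomorphisms with positive linear term. It
acts on $\phi_1,\dots,\phi_N$ by reparametrisation, and the corresponding vector
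fields are those of the~$\kk^j$. Each orbit contains exactly one point at which
every $\phi_j$ has odd part~$\lambda$:
\begin{equation}\label{slice}
\phi_j=p_j+\lambda+\lambda\beta_j,\qquad
\beta_j=\sum_{r\ge1}b_{j,r}\lambda^{2r-1}.
\end{equation}

\begin{proposition}\label{prop:model}
One has $\M_S\cong\E_\infty\times K$, and $x_\alpha$, $p_j$, $b_{j,r}$ are
coordinates on~$\E_\infty$. The Cartan distribution is the projection of the
distribution spanned by~$\g^J$, the field $-e_{-2}^i$ projects to
$a_i^2\nabla_i$, and
\[
\bar H^*(\E_\infty)=H^*(\g^J;\F_S).
\]
\end{proposition}

\begin{proof}
The distribution spanned by $\g^J$ is involutive and contains the directions of
the $K$-orbits. It therefore projects to an involutive distribution on $\M_S/K$.
For $-e_{-2}^i$ we have $v=a_i^2/(p_i-p)$. So the projected distribution is
spanned by fields $\nabla_i$ that satisfy~\eqref{GT} and~\eqref{lax}. On the
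slice~\eqref{slice} they act by
\[
\nabla_i\phi_j=\frac1{p_i-\phi_j}-\xi_{ij}\phi_j',
\]
where $\xi_{ij}$ is the odd part of $1/(p_i-\phi_j)$; this choice makes the
right-hand side even. In particular,
$\nabla_j\phi_j=\bigl(\beta_j+(\lambda\beta_j)'\bigr)/
\bigl(\lambda(1-\beta_j^2)\bigr)$. Comparing coefficients, we obtain, for $i\ne j$,
\begin{align}
\nabla_jp_j&=3b_{j,1},&
\nabla_jb_{j,r}&=(2r+3)b_{j,r+1}+\cdots,\label{own}\\
\nabla_ib_{j,1}&=-\frac{b_{j,1}}{p_{ij}^2}+\frac1{p_{ij}^3},&
\nabla_ib_{j,r}&=\frac{1-2r}{p_{ij}^2}\,b_{j,r}+\cdots.\label{other}
\end{align}
The dots stand for a polynomial in $b_{j,1},\dots,b_{j,r}$ in~\eqref{own}, and in
$p_{ij}^{-1},b_{j,1},\dots,b_{j,r-1}$ in~\eqref{other}.

Since~\eqref{GT} and~\eqref{lax} hold, there is a natural map
$\M_S/K\to\E_\infty$. By~\eqref{GT}, \eqref{comm} and induction on the order,
every derivative of the unknowns on $\E_\infty$ is a function of the $x_\alpha$
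and the $\nabla_j^rp_j$, $r\ge0$. By~\eqref{own}, these functions are coordinates
on $\M_S/K$. So the map is an isomorphism.

Finally, $C(\g^J;\F_S)$ is the complex of forms along the preimage of the Cartan
distribution in $\E_\infty\times K$. The Poincar\'e lemma along $K$ identifies its
cohomology with $\bar H^*(\E_\infty)$.
\end{proof}

The algebra $\hat W^\infty$ commutes with~$\g^J$ and thus acts on $\E_\infty$ by
symmetries. For $N=2$, the field $X_{e_{-n}}$ is, up to sign, the symmetry
$\mathcal S^{(n)}$ of~\cite{BBKM}. For finite $k$, the functions on $\E_k$ are the
invariants of $L^\infty_{k+2}$ in $\F(\E_\infty)$.

The \emph{$j$-order} of a function on $\E_\infty$ is the largest $r\ge1$ such that
it depends on~$b_{j,r}$, or $0$ if there is no such~$r$. The operator $\nabla_j$
raises a positive $j$-order exactly by one. The operators $\nabla_i$, $i\ne j$, do
not raise it.

\subsection{A local conservation law}

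\begin{proposition}\label{prop:eta}
The form
\[
\eta=\sum_j\Bigl((\nabla_jp_j)^2+\sum_{l\ne j}\frac3{p_{jl}^2}\Bigr)\theta_j
\]
is closed on $\E_N$ and is not exact on $\E_\infty$.
\end{proposition}

\begin{proof}
By~\eqref{comm}, a form $\sum h_j\theta_j$ is closed if and only if
\[
\Delta=\nabla_ih_j-\nabla_jh_i-\mu_{ij}(h_i-h_j)
\]
vanishes for all $i\ne j$. By~\eqref{other}, the terms $9b_{i,1}^2$ and
$9b_{j,1}^2$ contribute $18(b_{i,1}+b_{j,1})/p_{ij}^3$ to~$\Delta$. The term
$3/p_{ij}^2$, common to $h_i$ and~$h_j$, contributes the opposite quantity. For
$l\ne i,j$ we have
\[
\nabla_i\frac1{p_{jl}^2}-\nabla_j\frac1{p_{il}^2}
=-\frac{2(p_{il}+p_{jl})}{p_{ij}p_{il}^2p_{jl}^2}
=\mu_{ij}\Bigl(\frac1{p_{il}^2}-\frac1{p_{jl}^2}\Bigr),
\]
so these terms contribute nothing. If $\eta=d_hf$, then $f$ has $j$-order~$0$.
Then $\nabla_jf$ is affine in~$b_{j,1}$, which is a contradiction.
\end{proof}

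\begin{remark}
The leading term of $\eta$ is the density of the Loewner energy, whose versions
for several curves are studied in~\cite{PW,CHW}. For $N=2$ one has
$\eta=-2\rho^{(-5)}-2d_h\log(p_2-p_1)$, where $\rho^{(-5)}$ is the conservation
law of~\cite{BBKM} with generating section $z_{xxx}$.
\end{remark}

\section{Cohomology of the Witt algebra acting on frames}\label{sec:witt}

\subsection{Finite jets}
Let $S=\{\infty,1,\dots,n\}$, $n\ge1$. For $m\ge1$, let $\F_m\subset\F_S$ consist
of the functions that depend on $\phi_1,\dots,\phi_n$ only modulo~$\lambda^{m+1}$.
This is a $W^\infty$-submodule, and $\F_S=\bigcup_m\F_m$. Put $\ell=n(m+1)-1$.

\begin{proposition}\label{prop:bound}
One has $\dim H^q(W^\infty;\F_m)\le\dim H^q(L_\ell)$ for all~$q$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of $m$-jets of $(\phi_1,\dots,\phi_n)$. It is a convex open
subset of~$\R^{\ell+1}$.

\smallskip\noindent\textit{Step 1.} The subalgebra
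$\fp=\langle e_r^\infty:r\le1\rangle$ is tangent to the submanifold
$\phi_\infty=1/\lambda$. On it, $e_r^\infty$ has $v=-p^{1-r}$. Thus $\fp$ is
identified with $\R[p]\partial_p$, acting on $Y$ by $\phi_j\mapsto v(\phi_j)$. We
claim that the restriction
\[
C_h(W^\infty;\F_m)\to C_h(\fp;C^\infty(Y))
\]
is a quasi-isomorphism. By~\eqref{graded} and its analogue for~$\fp$, it suffices
to check this for
\[
C(L_0;\F_m\otimes\chi)\to C(\langle e_0,e_1\rangle;C^\infty(Y)\otimes\chi),
\]
where $\chi$ is a one-dimensional module. As in Lemma~\ref{lem:fibre},
$H^*(L_2;\F_m)=C^\infty(Y)$, in degree zero. So the inflation map from
$C(L_0/L_2;C^\infty(Y)\otimes\chi)$ is a quasi-isomorphism. Its composition with
the restriction is the identity, and the claim follows.

Passing to the limit in~$h$, we see that $H^*(W^\infty;\F_m)$ is the cohomology of
the complex of all $C^\infty(Y)$-multilinear alternating forms on
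$A=C^\infty(Y)\otimes\fp$.

\smallskip\noindent\textit{Step 2.} By Hermite interpolation, the action maps $A$
onto the module of vector fields on~$Y$. Its kernel $V$ is a free module with basis
\[
v_i=p^{\,i-\ell}\prod_{j=1}^n(p-p_j)^{m+1}\,\partial_p,\qquad i\ge\ell .
\]
The bracket on $V$ is $C^\infty(Y)$-linear, and $[v_i,v_{i'}]$ equals
$(i'-i)v_{i+i'}$ plus a combination of the $v_r$ with $r<i+i'$.

Let $(C,\delta)$ be the complex of $C^\infty(Y)$-multilinear cochains of~$V$. It
is the product, over all weights $w$, of the modules
$C^\infty(Y)\otimes C(L_\ell)_w$. The operator $\delta$ is the differential of
$L_\ell$ plus a term that strictly raises the weight. Choose a weight-preserving
contraction of $C(L_\ell)$ onto its cohomology. The homological perturbation
lemma~\cite{Gug}, whose series converge in the weight filtration, gives a
differential $\delta'$ on
\[
C'=C^\infty(Y)\otimes H^*(L_\ell)
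\]
and chain maps $\pi\colon C\to C'$, $\iota\colon C'\to C$. All three are
$C^\infty(Y)$-linear, $\pi\iota=1$, and $\iota\pi$ is homotopic to the identity.

\smallskip\noindent\textit{Step 3.} Choose a $C^\infty(Y)$-linear lift of vector
fields on $Y$ to~$A$. The Lie derivatives along the lifts define a connection
$\mathcal D$ on $C$ that commutes with~$\delta$. Then $\pi\mathcal D\iota$ is a
connection on $C'$ that commutes with~$\delta'$. In each degree, $C'$ is the module
of sections of a bundle of finite rank. So parallel transport exists, and it shows
that $\delta'$ has constant rank. Therefore $H^q(C)$ is the module of sections of
a vector bundle of rank at most $\dim H^q(L_\ell)$.

The Hochschild--Serre spectral sequence of the ideal $V\subset A$ has
$E_1^{a,q}=\Omega^a(Y)\otimes_{C^\infty(Y)}H^q(C)$, and $d_1$ is a flat connection
on this bundle. Since $Y$ is convex, $E_2^{a,q}=0$ for $a>0$, and $\dim E_2^{0,q}$
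equals the rank.
\end{proof}

\subsection{Infinite jets}
The bound just obtained grows with~$m$. We now show that all of this growth comes
from the algebras $L_m^j$ and disappears in the limit.

\begin{proposition}\label{prop:witt}
For $|S|=n+1\ge2$ and any $s\in S$,
\[
\sum_q\dim H^q(W^s;\F_S)\,t^q=(1-t^2)^{1-n}.
\]
\end{proposition}

\begin{proof}
We may take $s=\infty$. Write $H^q=H^q(W^\infty;\F_S)$, and let $h_n(q)$ be the
coefficient of $t^q$ on the right. We use induction on~$n$ and, for fixed~$n$,
on~$q$. Assume that $\dim H^b=h_n(b)$ for $b<q$. By Lemma~\ref{lem:key}, the
algebras $W^1,\dots,W^n$ act trivially on these~$H^b$.

\smallskip\noindent\textit{Step 1: the upper bound.} Put
$\fl=\bigoplus_{j=1}^nL_m^j$. Lemma~\ref{lem:fibre} gives a spectral sequence
\[
E_2^{a,b}=H^a(\fl;H^b)\ \Rightarrow\ H^{a+b}(W^\infty;\F_m),
\]
which is a module over $H^*(\fl)$. For $b<q$ we have
$E_2^{a,b}=H^a(\fl)\otimes H^b$. Let $I_m^b$ be the image of $H^b(W^\infty;\F_m)$
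in~$H^b$. Then $E_\infty^{0,b}=I_m^b$, and $H^b$ is the increasing union of
the~$I_m^b$.

For large $m$ we have $I^b_m=H^b$ for all $b<q$. By the module structure, all
differentials starting in the rows $b<q$ then vanish. Consequently,
\[
\dim H^q(W^\infty;\F_m)=\dim I_m^q+\sum_{b<q}h_n(b)\dim H^{q-b}(\fl).
\]
On the other hand, Fact~\ref{f1} and the identity
\[
\frac{1+t}{(1-t)^\ell}=\Bigl(\frac{1+t}{(1-t)^m}\Bigr)^{n}(1-t^2)^{1-n}
\]
give
\[
\dim H^q(L_\ell)=h_n(q)+\sum_{b<q}h_n(b)\dim H^{q-b}(\fl).
\]
By Proposition~\ref{prop:bound}, $\dim I_m^q\le h_n(q)$ for all large~$m$. Hence
$\dim H^q\le h_n(q)$. In particular, $H^q$ is a trivial module too.

\smallskip\noindent\textit{Step 2: equality.} For $q=0$ equality holds because of
the constants. If $q$ is odd, or if $n=1$ and $q>0$, then $h_n(q)=0$. So let
$n\ge2$ and let $q\ge2$ be even. By Lemma~\ref{lem:fibre} there is a spectral
sequence
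\[
H^a(L_{-1}^n;H^b)\ \Rightarrow\ H^{a+b}(W^\infty;\F_{S\setminus\{n\}}).
\]
In the rows $b\le q$ only the columns $a=0,3$ are nonzero. By the induction on~$n$,
the limit has dimension $h_{n-1}(q)$ in degree~$q$ and vanishes in degree $q+1$.
Therefore $d_3\colon H^q\to H^{q-2}$ is onto. Since $H^{q-3}=0$, its kernel has
dimension $h_{n-1}(q)$. Thus $\dim H^q=h_{n-1}(q)+h_n(q-2)=h_n(q)$.
\end{proof}

\begin{proposition}\label{prop:mixed}
Let $s\in S$, and let $J$ be a proper subset of $S\setminus\{s\}$. Then
\[
\sum_q\dim H^q(W^s\oplus\g^J;\F_S)\,t^q=(1-t^2)^{|J|+2-|S|}.
\]
\end{proposition}

\begin{proof}
For $J=\varnothing$ this is Proposition~\ref{prop:witt}. Otherwise take $j\in J$
and put $J'=J\setminus\{j\}$. By induction on $|J|$, the complex
$B=C(W^s\oplus\g^{J'};\F_S)$ of $W^j$-modules satisfies the hypothesis of
Lemma~\ref{lem:gysin}. By that lemma and Lemma~\ref{lem:fibre},
\[
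\dim H^q(\g^j;B)=\dim H^q(L^j_{-1};B)
=\dim H^q(W^s\oplus\g^{J'};\F_{S\setminus\{j\}}).
\]
The last dimension is given by the induction hypothesis.
\end{proof}

\section{Conservation laws}\label{sec:cl}

\subsection{The infinite covering}

\begin{theorem}\label{thm:inf}
For every $N\ge2$,
\[
\bar H^0(\E_\infty)=\R,\qquad \bar H^1(\E_\infty)=\R\,[\eta],\qquad
\bar H^q(\E_\infty)=0\quad\text{for }2\le q<N.
\]
\end{theorem}

\begin{proof}
\textit{Step 1.} We show that for any $S$ and any proper subset $J\subset S$, the
space $H^q(\g^J;\F_S)$ is finite-dimensional for $q<|J|$. We use induction on
$|J|$, the case $J=\varnothing$ being vacuous. Take $s\in J$ and put
\[
B=C(\g^{J\setminus\{s\}};\F_S).
\]
This is a complex of smooth $W^s$-modules. Let $q<|J|$. By induction, $H^b(B)$ is
finite-dimensional for $b<q$, and hence a trivial module. So $H^*(\fa;B_{<q})$ is
finite-dimensional in each degree for $\fa=W^s$ and for $\fa=\g^s$.

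The space $H^q(W^s;B)$ is finite-dimensional by Proposition~\ref{prop:mixed}.
Sequence~\eqref{five} for $W^s$ then shows that $H^q(B)^{W^s}$ is
finite-dimensional. The same sequence for $\g^s$ now shows that
$H^q(\g^s;B)=H^q(\g^J;\F_S)$ is finite-dimensional.

\smallskip\noindent\textit{Step 2.} From now on $S=\{\infty\}\cup J$ with $|J|=N$,
and $s$, $B$ are as above. We write $W$ and $\g$ for $W^s$ and~$\g^s$. By
Proposition~\ref{prop:model}, we have to compute $H^q(\g;B)$ for $q<N$. By Step~1,
$H^b(B)$ is a trivial module for $b<N-1$. By Proposition~\ref{prop:mixed},
$H^*(W;B)=\R$, in degree zero.

Let $Z$ be the free graded commutative algebra on generators $y_1$, $y_2$ of
degrees $1$,~$2$. Fix cocycles representing $c$ and~$\gamma$. For $\fa=W$ and
$\fa=\g$ consider the differential algebra
\[
R_\fa=C(\fa;\R)\otimes Z,\qquad dy_1=c|_\fa,\quad dy_2=\gamma|_\fa .
\]
By Fact~\ref{f3}, $H^*(R_W)=\R$. On $\g$, the cocycle $c$ is exact and $\gamma$
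generates the cohomology. Hence $H^*(R_\g)$ is one-dimensional in degrees $0$
and~$1$, and zero in the other degrees.

The cocycles $c$ and $\gamma$ become exact in the graded commutative algebra
$C(W;B)$. Sending $y_1$, $y_2$ to their primitives, we obtain a homomorphism
$f_W\colon R_W\to C(W;B)$ of differential algebras, which is an isomorphism on
cohomology. Restricting the primitives to~$\g$, we obtain
$f_\g\colon R_\g\to C(\g;B)$.

\smallskip\noindent\textit{Step 3.} We compare the two sides as in Zeeman's
theorem~\cite{Zee}. For $\zeta\in Z^q$, the component of $f_\fa(\zeta)$ in $B^q$
does not depend on~$\fa$. It is closed in $B$, since $f_\fa(d\zeta)$ has no
component in $B^{q+1}$. So $f_\fa$ maps the subcomplex
$R_\fa^{<q}=C(\fa;\R)\otimes Z^{<q}$ to $C(\fa;B_{<q})$. It therefore maps the
exact sequence
\[
0\to H^q(R_\fa^{<q})\to H^q(R_\fa)\to Z^q\to H^{q+1}(R_\fa^{<q})\to H^{q+1}(R_\fa)
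\]
to~\eqref{five}. The middle arrow $\varepsilon_q\colon Z^q\to H^q(B)^W$ sends
$\zeta$ to the class of the above component, and it is the same for both algebras.

Let $q<N$, and suppose that $\varepsilon_b$ is bijective for all $b<q$. For these
$b$ we have $H^b(B)^W=H^b(B)$. Filter the map $R_\fa^{<q}\to C(\fa;B_{<q})$ by the
subcomplexes with smaller~$q$. Up to quasi-isomorphism, its graded pieces are
\[
1\otimes\varepsilon_b\colon C(\fa;\R)\otimes Z^b\to C(\fa;\R)\otimes H^b(B).
\]
So this map is a quasi-isomorphism for both algebras. The five lemma for $\fa=W$
shows that $\varepsilon_q$ is bijective. The five lemma for $\fa=\g$ then shows
that $H^q(R_\g)\cong H^q(\g;B)$.

By induction this holds for all $q<N$, which gives the asserted dimensions. The
class of $\eta$ is nonzero by Proposition~\ref{prop:eta}.
\end{proof}

\subsection{The system and its finite coverings}
Let $N\le k<\infty$ and
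$\phi_{(k)}=1/\lambda-\sum_{\alpha\le k}x_\alpha\lambda^\alpha$. By~\eqref{lax},
the horizontal form
\[
\mathcal A=\sum_i\theta_i\,\frac1{\phi_{(k)}'}
\Bigl(\frac1{p_i-\phi_{(k)}}-\nabla_i\phi_{(k)}\Bigr)\partial_\lambda
\]
on $\E_k$ takes values in $\hat L_{k+2}$. Let
$\Theta\colon C(L_{k+2};\R)\to\bar\Lambda(\E_k)$ be the homomorphism of algebras
that sends $\omega_n$ to the coefficient of $e_n$ in~$\mathcal A$.

\begin{theorem}\label{thm:loc}
Let $2\le N\le k<\infty$ and $q<N$. The map $\Theta$ commutes with the
differentials, and
$(\omega,\tilde\omega)\mapsto\Theta(\omega)+\Theta(\tilde\omega)\wedge\eta$
induces an isomorphism
\[
H^q(L_{k+2})\oplus H^{q-1}(L_{k+2})\cong\bar H^q(\E_k).
\]
Hence $\dim\bar H^q(\E_k)$ is the coefficient of $t^q$ in $(1+t)^2(1-t)^{-k-2}$.
\end{theorem}

\begin{proof}
The algebra $L=L_{k+2}^\infty$ commutes with the $\nabla_i$ and spans the fibres of
$\E_\infty\to\E_k$. As in Lemma~\ref{lem:fibre}, the inclusion
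\[
\bar\Lambda(\E_k)\to C(L;\bar\Lambda(\E_\infty))
\]
is a quasi-isomorphism. The right-hand side is the complex of forms along the
distribution spanned by the $\nabla_i$ and~$L$, with the coframe $\theta_i$,
$\omega_n$. A left inverse of the inclusion is the pull-back by the section
$\sigma$ on which $x_\alpha=0$ for $\alpha>k$. By~\eqref{action},
$\sigma_*\nabla_i=\nabla_i+X_{\mathcal A(\nabla_i)}$. So $\sigma^*$ coincides with
$\Theta$ on constant cochains. In particular, $\Theta$ is a chain map.

Consider the spectral sequence
$H^a(L;\bar H^b(\E_\infty))\Rightarrow\bar H^{a+b}(\E_k)$. By
Theorem~\ref{thm:inf}, its only nonzero rows with $b<N$ are $H^*(L)$ and
$H^*(L)\,\eta$. Both $1$ and $\eta$ are closed forms on~$\E_k$, so all
differentials starting in these rows vanish. This proves the isomorphism. The
dimensions follow from Fact~\ref{f1}.
\end{proof}

\begin{example}
The $N$-component system has exactly $N+4$ independent conservation laws of
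degree~$1$, and
\[
\binom{2N}{N-1}+2\binom{2N-1}{N-2}+\binom{2N-2}{N-3}
\]
independent conserved currents. The latter number is $6$, $26$, $104$ for
$N=2,3,4$. Equation~\eqref{scalar}, for which $N=2$ and $k=3$, has seven
conservation laws in its hyperbolic domain: $\eta$ and
$\Theta(\omega_5),\dots,\Theta(\omega_{10})$. Thus the list in~\cite{BBKM} is
complete.
\end{example}

\section{Uniqueness of symmetries}\label{sec:sym}

\begin{lemma}\label{lem:twist}
Let $f\in\F(\E_\infty)$ satisfy $\nabla_if=\nu f/p_{ij}^2$ for one pair $i\ne j$
and a constant $\nu\ne0$. Then $f=0$.
\end{lemma}

\begin{proof}
On $\M_S$, the function $a_j$ is $\kk^i$-invariant, and the field $-e_{-2}^i$ maps
it to $a_i^2a_j/p_{ij}^2$. Hence $a_j^{-\nu}f$ is $\g^i$-invariant. By
Lemma~\ref{lem:key} and Proposition~\ref{prop:witt} with $q=0$, it is a constant.
Since $f$ is $K$-invariant and $a_j^\nu$ is not, this constant is zero.
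\end{proof}

\begin{theorem}\label{thm:sym}
For every $N\ge2$, the map $\xi\mapsto X_\xi$, $\xi\in\hat W^\infty$, is an
isomorphism of Lie algebras $\hat W\cong\sym(\E_\infty)$. For finite $k\ge N$, it
identifies the space of shadows of $\E_k$ in $\E_\infty$ with
$\hat W/\hat L_{k+2}$, and $\sym(\E_k)$ with $L_0/L_{k+2}$.
\end{theorem}

\begin{proof}
Let $N\le k\le\infty$, put $\hat L_\infty=0$, and let
$X\colon\F(\E_k)\to\F(\E_\infty)$ be a shadow. We say that a function has
\emph{order zero} if its $j$-order is $0$ for all~$j$. The first step follows the
order estimate of~\cite{BBKM}, with Lemma~\ref{lem:twist} eliminating the leading
coefficients.

\smallskip\noindent\textit{Step 1: reduction to order zero.} Take $X$ vertical and
put $U_j=Xp_j$. Then
\[
[X,\nabla_i]=U_i\sum_{\alpha\le N}P_\alpha'(p_i)D_\alpha=U_i\sum_lA_{il}\nabla_l,
\]
where, by Lagrange interpolation, the $A_{il}$ depend only on $p_1,\dots,p_N$.
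Applying this to $p_j$ with $j\ne i$, we get
\begin{equation}\label{lin}
\nabla_iU_j=\frac{U_j-U_i}{p_{ij}^2}
-U_i\Bigl(3A_{ij}b_{j,1}+\sum_{l\ne j}\frac{A_{il}}{p_{lj}}\Bigr).
\end{equation}

Fix $j$, and let $r$ be the maximal $j$-order of $U_1,\dots,U_N$. Suppose that
$r\ge1$. For $l\ne j$, Equation~\eqref{lin} shows that $\nabla_jU_l$ has $j$-order
at most~$r$. Hence $U_l$ has $j$-order at most $r-1$.

If $r\ge2$, differentiate~\eqref{lin} with respect to $b_{j,r}$. By~\eqref{other},
the function $f=\partial U_j/\partial b_{j,r}$ satisfies
$\nabla_if=2rf/p_{ij}^2$. So $f=0$ by Lemma~\ref{lem:twist}, contrary to the
choice of~$r$. Thus $r\le1$. In the same way,
$f=\partial^2U_j/\partial b_{j,1}^2$ satisfies $\nabla_if=3f/p_{ij}^2$ and vanishes.

We conclude that $U_j=U_j^0+u_j\nabla_jp_j$, where $U_j^0$ and $u_j$ have order
zero. Replace $X$ by the equivalent shadow $X-\sum_lu_l\nabla_l$. Now all the
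functions $Xp_j$ and $f_\alpha=Xx_\alpha$, $\alpha\le N$, have order zero.

\smallskip\noindent\textit{Step 2: the form of $Xp_j$.} Write
$[X,\nabla_i]=\sum_l\kappa_{il}\nabla_l$. Applying this to $x_1,\dots,x_N$, we see
that $\kappa_{il}$ has $j$-order $0$ for $j\ne i$. Apply it next to $p_j$ with
$j\ne i$. The only term that may depend on $b_{j,1}$ is $3\kappa_{ij}b_{j,1}$, so
$\kappa_{ij}=0$. Thus $[X,\nabla_i]=\kappa_i\nabla_i$. Evaluation on $x_1$ and
$x_2$ gives
\begin{equation}\label{kappa}
\kappa_i=-\nabla_if_1,\qquad Xp_i=\nabla_if_2+\kappa_ip_i .
\end{equation}

Commute $X$ with both sides of~\eqref{comm} and compare the coefficients
of~$\nabla_i$. This gives
\[
\nabla_j\kappa_i=\mu_{ij}\kappa_j-X\mu_{ij},\qquad j\ne i.
\]
The right-hand side has $i$-order~$0$. Hence, by~\eqref{other}, the function
$f=\partial\kappa_i/\partial b_{i,1}=-3\,\partial f_1/\partial p_i$ satisfies
$\nabla_jf=f/p_{ij}^2$, and $f=0$. So $f_1$ depends only on the $x_\alpha$. By the
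second equation in~\eqref{kappa}, the same is true of~$f_2$.

Put $T(p)=\sum_{\alpha\ge1}P_\alpha(p)\,\partial/\partial x_\alpha$ and
\[
\kappa(p)=-T(p)f_1,\qquad v(p)=T(p)f_2+p\,\kappa(p).
\]
These are polynomials in $p$ whose coefficients depend only on the~$x_\alpha$.
By~\eqref{kappa}, $\kappa_i=\kappa(p_i)$ and $Xp_i=v(p_i)$ for all~$i$.

\smallskip\noindent\textit{Step 3: identification.} Define a Laurent series $\xi$,
with coefficients in $\F(\E_\infty)$, by $X\phi=v(\phi)-\xi\phi'$. For finite~$k$,
this equality is taken modulo $\lambda^{k+1}$ and determines $\xi$ modulo
$\lambda^{k+3}$. Consider the rational function of $w$
\[
Q_i(w)=\frac{v(p_i)-v(w)}{(p_i-w)^2}+\frac{v'(w)+\kappa(p_i)}{p_i-w}
+\bigl(T(p_i)v\bigr)(w),
\]
where $T(p_i)$ acts on the coefficients of~$v$. Applying
$[X,\nabla_i]=\kappa_i\nabla_i$ to $p_j$, $j\ne i$, and to~$\phi$, we obtain
\[
Q_i(p_j)=0,\qquad (\nabla_i\xi)\,\phi'=Q_i(\phi).
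\]
The coefficients of $Q_i$ do not depend on $p_j$, so the first equality gives
$Q_i=0$ identically. Then $\nabla_i\xi=0$ for all~$i$, and the coefficients of
$\xi$ are constant by Theorem~\ref{thm:inf}. Since $X\phi$ contains only positive
powers of~$\lambda$, we have $v=v_\xi$. So $X-X_\xi$ is a vertical shadow that
annihilates the $p_j$ and the nonlocal variables of~$\E_k$. Therefore $X=X_\xi$.

\smallskip\noindent\textit{Step 4: the kernel.} Suppose that
$X_\xi=\sum_lu_l\nabla_l$ on $\F(\E_k)$. Evaluation on $x_1,\dots,x_N$ shows that
the $u_l$ have order zero. Evaluation on $p_j$ then gives $u_j=0$ and
$v_\xi(p_j)=0$. The coefficients of $v_\xi$ depend only on the $x_\alpha$, so
$v_\xi=0$. Now $X_\xi\phi\equiv0$ modulo $\lambda^{k+1}$ means that
$\xi\in\hat L_{k+2}$. The converse is clear. This proves the statements on
$\sym(\E_\infty)$ and on shadows.

For finite $k$, a symmetry of $\E_k$ is a shadow that commutes with
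$L_{k+2}^\infty$. So it is given by a field $\xi$ with
$[L_{k+2},\xi]\subset\hat L_{k+2}$, that is, by $\xi\in\hat L_0$. Conversely, every
such $X_\xi$ preserves the algebra $\F(\E_k)$ of invariants of~$L_{k+2}^\infty$.
\end{proof}

\begin{remark}
In particular, every shadow is reconstructible, and the invisible symmetries over
$\E_k$ form exactly the algebra $\hat L_{k+2}$, whose cohomology appears in
Theorem~\ref{thm:loc}. For $N=2$ and $k=3$ we recover the five local symmetries
of~\eqref{scalar}. Every smooth nonlocal symmetry in $\E_\infty$ is then a series
$\sum_{n\le n_0}c_n\mathcal S^{(n)}$, with constant coefficients, in the symmetries
of~\cite{BBKM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADKP} E.~Arbarello, C.~De Concini, V.G.~Kac, C.~Procesi, Moduli spaces of
curves and representation theory, Comm. Math. Phys. \textbf{117} (1988), 1--36.

\bibitem{BBKM} H.~Baran, P.~Blaschke, I.S.~Krasil'shchik, M.~Marvan, On symmetries
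of the Gibbons--Tsarev equation, J. Geom. Phys. \textbf{144} (2019), 54--80;
arXiv:1811.08199.

\bibitem{BB} M.~Bauer, D.~Bernard, SLE$_\kappa$ growth processes and conformal
field theories, Phys. Lett. B \textbf{543} (2002), 135--138.

\bibitem{BS} A.A.~Beilinson, V.V.~Schechtman, Determinant bundles and Virasoro
algebras, Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem{AMS} A.V.~Bocharov et al., \emph{Symmetries and Conservation Laws for
Differential Equations of Mathematical Physics}, Amer. Math. Soc., Providence, 1999.

\bibitem{CHW} M.~Chen, C.~Huang, H.~Wu, Multi-time Loewner energy: rate function
for large deviation, arXiv:2602.20642.

\bibitem{Dub} J.~Dub\'edat, Commutation relations for Schramm--Loewner evolutions,
Comm. Pure Appl. Math. \textbf{60} (2007), 1792--1847.

\bibitem{Fuks} D.B.~Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, New York, 1986.

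\bibitem{GT1} J.~Gibbons, S.P.~Tsarev, Reductions of the Benney equations, Phys.
Lett. A \textbf{211} (1996), 19--24.

\bibitem{GT2} J.~Gibbons, S.P.~Tsarev, Conformal maps and reductions of the Benney
equations, Phys. Lett. A \textbf{258} (1999), 263--271.

\bibitem{Gon} L.V.~Goncharova, The cohomologies of Lie algebras of formal vector
fields on the line, Funct. Anal. Appl. \textbf{7} (1973), 91--97 and 194--203.

\bibitem{Gug} V.K.A.M.~Gugenheim, On the chain-complex of a fibration, Illinois J.
Math. \textbf{16} (1972), 398--414.

\bibitem{HK} B.~Hennion, M.~Kapranov, Gelfand--Fuchs cohomology in algebraic
geometry and factorization algebras, J. Amer. Math. Soc. \textbf{36} (2023),
311--396; arXiv:1811.05032.

\bibitem{Kon} M.L.~Kontsevich, Virasoro algebra and Teichm\"uller spaces, Funct.
Anal. Appl. \textbf{21} (1987), 156--157.

\bibitem{OS} A.V.~Odesskii, V.V.~Sokolov, Classification of integrable hydrodynamic
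chains, J. Phys. A \textbf{43} (2010), 434027; arXiv:1001.0020.

\bibitem{PW} E.~Peltola, Y.~Wang, Large deviations of multichordal SLE$_{0+}$, real
rational functions, and zeta-regularized determinants of Laplacians,
arXiv:2006.08574.

\bibitem{Verb} A.~Verbovetsky, Notes on the horizontal cohomology,
arXiv:math/9803115.

\bibitem{Wei} F.V.~Weinstein, Filtering bases and cohomology of nilpotent
subalgebras of Witt and $\widetilde{sl}_2$ Lie algebras, arXiv:math/0604631.

\bibitem{Zee} E.C.~Zeeman, A proof of the comparison theorem for spectral
sequences, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 57--62.

\end{thebibliography}

\end{document}
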